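# Robust shortest experiments: an online input rule that competes with every experiment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Waarde showed that online input design gives a full-rank data matrix for an unknown controllable linear system with the minimum number of exact samples. We give a deterministic online rule that uses the same number of samples, allows adversarial process and measurement noise, and has a quantitative guarantee. Every sample of every other bounded-input experiment, even one designed with full knowledge of the plant, is a bounded linear combination of our samples, up to an error proportional to the noise. The bound is explicit and does not depend on the initial state or on how well the plant is controllable. It is exponential in the order, and we show that this is unavoidable.

## 1. Known results and what is new

Consider an unknown system with $n$ states and $m$ inputs,
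$$x(t+1)=Ax(t)+Bu(t)+w(t). \tag{1}$$
Write $z(t)=(x(t),u(t))$, $Z=[z(0)\ \cdots\ z(T-1)]$ and $\mathcal C=[B\ AB\ \cdots\ A^{n-1}B]$. We use $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $\sigma_i$ for the $i$-th largest singular value (zero beyond the rank).

**Exact data.** The fundamental lemma [2] gives $\operatorname{rank}Z=n+m$ from $nm+n+m$ samples. No shorter predetermined input works for all controllable plants and initial states [3]. Van Waarde [1] achieved the optimum $T=n+m$ online. For input–output Hankel matrices of depth $L$ he achieved the optimum $T=n+(m+1)L-1$. Later work optimized the depth [4] and treated uncontrollable plants [5, 6].

Rank does not control conditioning. Take $A=he_2e_1^\top$ with $0<h\le1$, $B=I_2$ and $x(0)=0$. The inputs $e_1,0,0,e_2$ are an admissible run of the rule in [1]. They give $\sigma_4(Z)=h$, although $\sigma_2(\mathcal C)\ge1$. The extension to noisy data is singled out in [1] as the most important problem for future work.

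**Noisy data.** Quantitative fundamental lemmas [7, 8] bound singular values, but use persistently exciting inputs and so need order $nm$ samples.

Peregudin and Dinh [9] treat predetermined inputs with $x(0)=0$. They show that the minimum length for robust stabilization is $mn+1$, or $m(n+1)$ with sensor noise. Their inputs tolerate noise proportional to $\sigma_n(\mathcal C)$ and, under a spectral condition, compete with experiments that know the plant. They note that shorter adaptive experiments are not ruled out.

The online method of [10] reaches any prescribed smallest singular value in finitely many steps under bounded process noise; see also [11]. I did not have the full texts of [10, 11], and describe [10] from its stated conclusions.

**New results.** Our rule keeps the sample counts of [1] exactly.

1. Its data dominate those of every other experiment, up to an explicit factor (Theorem 1).
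2. In particular, let $|w(t)|\le\varepsilon$ and $\alpha\ge\max(1,\|A\|)$. From any initial state, $n+m$ inputs of size at most $\bar u$ give (Corollary 4)
$$\sigma_{n+m}(Z)\ \ge\ \frac{\bar u\,\min\{1,\sigma_n(\mathcal C)\}}{m^{3/2}(4\alpha+10)^{3n+3}}-\varepsilon. \tag{2}$$
3. If any experiment certifies a stabilizing controller at some noise level, our $n+m$ samples certify it at an explicit fraction of that level (Corollary 5). This gives the inputs asked for in [1], which make the data-based LMIs feasible. It also provides the shorter adaptive experiments left open in [9].
4. Domination also holds for noisy input–output data with $n+(m+1)L-1$ samples (Theorem 6). At zero noise this yields the rank conclusion of the main theorem of [1].
5. The number of samples, the exponential loss and the dependence on $\|A\|$ are all necessary (Section 6).

The rule adapts Arnoldi's recurrence [13] and column pivoting [14]. The proof replaces the invariant subspace used in [1], an idea going back to Hautus [15], by a convex set that $A$ expands by a bounded factor.

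## 2. The rule and the main theorem

To cover input–output data later, we let $x(t)\in\mathbb R^N$ in (1). Put $T=n+m$ with $n,m\ge1$, and assume:

**(H)** There is an $n$-dimensional subspace $S\supseteq\operatorname{im}A$ such that $\operatorname{dist}(x(t),S)\le\varepsilon$ for $t\le T$. Moreover, $|w(t)|\le\varepsilon$ for $t<T$.

For state data, $N=n$ and $S=\mathbb R^n$, so (H) is just the noise bound. The noise may depend on the inputs in any way. Controllability is not assumed.

For a polynomial $p(s)=\sum a_is^i$ and a signal $f$, write
$$p[f]=\sum a_if(i),\qquad |p|_1=\sum|a_i|.$$

**The rule.** Fix an amplitude $\rho>0$. First apply $u(i-1)=\rho e_i$ for $i=1,\dots,m$. Put
$$G=[x(0)\ \cdots\ x(m-1)],\qquad p_0=s^{m-1}.$$
For $c\in\mathbb R^m$ let $\hat c(s)=\sum_{i=1}^m (e_i^\top c)s^{i-1}$. Then $\hat c[x]=Gc$ and $\hat c[u]=\rho c$.

Step $j=1,\dots,n$ takes place at time $t=m+j-1$, after $x(t)$ is measured. Let $P_{j-1}$ be the orthogonal projector onto $\{q_1,\dots,q_{j-1}\}^\perp$, with $P_0=I$.

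1. Compute $f_j=(sp_{j-1})[x]$.
2. Choose $c_j\in\{\pm e_1,\dots,\pm e_m\}$ to maximize the length of $q_j=P_{j-1}(f_j-Gc_j)$. Put $r_j=|q_j|$.
3. Put $h_{ij}=\langle f_j-Gc_j,q_i\rangle/r_i^2$ for $1\le i<j$, and
$$p_j=sp_{j-1}-\hat c_j-\sum_{i=1}^{j-1}h_{ij}p_i. \tag{3}$$
4. Apply the input $u(t)$ determined by $(sp_{j-1})[u]=\rho c_j$.

The polynomial $sp_{j-1}$ is monic of degree $t$, so the rule is causal and item 4 has a unique solution.

If $r_j=0$, the rule aborts and applies zero for the remaining time. It does the same if item 4 requests $|u(t)|_1>u_{\max}$, where $u_{\max}\le\infty$ is an optional actuator limit. The rule does not use $A$, $B$, $S$ or $\varepsilon$.

For the analysis, fix any $\alpha\ge\max(1,\|A\|)$ and put
$$\kappa=4\alpha+10,\qquad \bar u=\kappa^n\rho.$$
We assume $u_{\max}\ge\bar u$ throughout. If $\alpha$ is known, choosing $\rho=\kappa^{-n}u_{\max}$ enforces any prescribed input limit. If nothing is known, take $u_{\max}=\infty$.

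A **competitor of length $T'$** is any noise-free trajectory $z'(t)=(x'(t),u'(t))$, $0\le t<T'$, of $(A,B)$ such that

- $|u'(t)|_\infty\le\bar u$ for all $t$, and
- either $x'(0)=0$ or $|x'(0)-x(0)|\le\varepsilon$.

Define
$$K=m\kappa^{2n+2}\,\Gamma,\qquad \Gamma=(\alpha+2)^{T'}. \tag{4}$$
If $A$ has spectral radius at most $\theta<1$, we may instead take
$$\Gamma=\Big(\frac{\alpha+3}{1-\theta}\Big)^{n+1}, \tag{5}$$
which is independent of the competitor's length.

**Theorem 1.** Under (H) there is $\tau\le n+m$ with the following properties, where $Z_\tau$ denotes the first $\tau$ columns of $Z$.

(a) $|u(t)|_1\le\bar u$ for all $t<\tau$.

(b) Every sample of every competitor of length $T'$ can be written as
$$z'(t)=Z_\tau a+(\zeta,0),\qquad |a|_1\le K,\quad |\zeta|\le K\varepsilon.$$

There is no smallness condition on $\varepsilon$, and $K$ does not depend on $B$ or $x(0)$.

## 3. Proof of Theorem 1

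Put
$$\beta=\alpha+2,\qquad \lambda=2\beta+1=\kappa/2,\qquad \eta=2\lambda^{n+1}\varepsilon.$$
If all $n$ steps are completed, we also carry out items 1–3 for $j=n+1$, for the analysis only. They use just $x(0),\dots,x(T)$.

We record three facts. First, the $q_j$ are orthogonal, and induction in (3) gives
$$p_j[x]=q_j,\qquad p_j[u]=0\qquad(j\ge1). \tag{6}$$
The second identity holds once step $j$ is completed.

Second, (1) gives $(sp)[x]=Ap[x]+Bp[u]+p[w]$. Hence, after a completed step $j$,
$$f_{j+1}=Aq_j+p_j[w]. \tag{7}$$
The unknown matrix $B$ has dropped out.

Third, $\max(|a+b|,|a-b|)\ge\max(|a|,|b|)$ for any vectors $a,b$. The choice of $c_j$ therefore gives
$$|P_{j-1}f_j|\le r_j,\qquad |P_{j-1}Ge_i|\le r_j\quad(1\le i\le m). \tag{8}$$

**Lemma 2.** There is $k\in\{0,\dots,n\}$ such that steps $1,\dots,k$ are completed and
$$r_1,\dots,r_k>\eta\ge r_{k+1}.$$
Moreover, $|p_j|_1\le\lambda^j$ for $j\le k$, and $|u(t)|_1\le\kappa^k\rho$ for $t<m+k$.

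*Proof.* We use induction on $j\in\{1,\dots,n+1\}$. Suppose that every step $i<j$ has been completed, with $r_i>\eta$ and $|p_i|_1\le\lambda^i$.

*Coefficients.* For $1\le i<j$ we have $|p_i[w]|\le\lambda^i\varepsilon\le\eta<r_i$. By (7), (8) and $|P_iv|\le|P_{i-1}v|$,
$$|f_{i+1}|\le(\alpha+1)r_i,\qquad r_{i+1}\le|f_{i+1}|+|P_iGc_{i+1}|\le\beta r_i.$$
Since $q_i=P_{i-1}q_i$, it follows that for $1\le i<l\le j$,
$$|h_{il}|\le\frac{|f_l|+|P_{i-1}Gc_l|}{r_i}\le(\alpha+1)\beta^{l-1-i}+1\le\beta^{l-i}. \tag{9}$$
Using $|\hat c_j|_1=1\le\beta^j$ in (3), we obtain
$$|p_j|_1\le\lambda^{j-1}+\sum_{i=0}^{j-1}\beta^{j-i}\lambda^i\le\lambda^j\Big(\frac1\lambda+\frac{\beta}{\beta+1}\Big)\le\lambda^j.$$
If $r_j\le\eta$, we stop with $k=j-1$. Suppose from now on that $r_j>\eta$.

*The case $j=n+1$ is impossible.* The vectors $q_i/r_i$, $1\le i\le n+1$, would be orthonormal. By (6) and (H),
$$\operatorname{dist}(q_i/r_i,S)\le\lambda^i\varepsilon/r_i\le\tfrac12\lambda^{i-n-1},$$
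so their squared distances to $S$ would sum to less than $1$. But the squared lengths of their projections onto $S$ sum to at most $\dim S=n$. Hence the squared distances sum to at least $1$, a contradiction.

*The next input is bounded.* Let $j\le n$, and let $u(m+j-1)$ denote the requested input. The polynomials
$$1,s,\dots,s^{m-1},p_1,\dots,p_j$$
form a basis of the polynomials of degree less than $m+j$. Give the monomials weight $1$ and give $p_i$ weight $(2\beta)^i$. Let $|\cdot|_*$ be the weighted $\ell^1$ norm in this basis. By (6), $|p[u]|_1\le\rho|p|_*$.

For $1\le l\le j$, equations (3) and (9) give
$$|sp_{l-1}|_*\le\sum_{i=0}^{l}\beta^{l-i}(2\beta)^i\le2(2\beta)^l=4\beta\,|p_{l-1}|_*.$$
Also $|s\cdot s^i|_*=1$ for $i<m-1$. So on polynomials of degree less than $m+j-1$, multiplication by $s$ has norm at most $4\beta\le\kappa$.

Hence $|s^{m+j-1}|_*\le\kappa^j$, and $|u(m+j-1)|_1\le\kappa^j\rho\le\bar u$. The rule does not abort, step $j$ is completed, and the induction continues. ∎

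Take $\tau=m+k$. This proves part (a). For part (b), put $d_j=\max(r_{j+1},\eta)$. Thus $d_j=r_{j+1}$ for $j<k$, and $d_k=\eta$. Define the symmetric convex set
$$\Omega=\{v\in\mathbb R^N:\ |P_jv|\le2^jd_j\ \text{ for }0\le j\le k\}.$$

**Lemma 3.**

(i) Every $v\in\Omega$ equals $\sum_{i=1}^kb_iq_i+P_kv$, with $|b_i|\le2^{i-1}$ and $|P_kv|\le2^k\eta$.

(ii) $\Omega$ contains $x(0),\dots,x(m)$ and all vectors of length at most $\varepsilon$.

(iii) $A\Omega\subseteq\beta\Omega$.

(iv) $\rho Be_i\in(\beta+2)\Omega$ for $1\le i\le m$.

*Proof.* (i) Take $b_i=\langle v,q_i\rangle/r_i^2$. Then $|b_i|\le|P_{i-1}v|/r_i\le2^{i-1}$.

(ii) Fix $j\le k$. For $i\le j$, the vector $f_i-Gc_i$ lies in the span of $q_1,\dots,q_i$, so $P_jf_i=P_jGc_i$. Together with (8), this gives
$$|P_jGe_l|\le d_j\quad(1\le l\le m),\qquad |P_jf_i|\le d_j\quad(1\le i\le j+1). \tag{10}$$
The claim follows because $x(l-1)=Ge_l$, $x(m)=f_1$ and $d_j\ge\eta\ge\varepsilon$.

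(iii) For $1\le i\le j\le k$, equations (7) and (10) give $|P_jAq_i|\le d_j+\eta\le2d_j$. Write $v\in\Omega$ as $\sum_{i\le j}b_iq_i+P_jv$. Then
$$|P_jAv|\le2d_j\sum_{i=1}^j2^{i-1}+\alpha2^jd_j\le\beta2^jd_j.$$

(iv) Apply (ii) and (iii) to $\rho Be_i=x(i)-Ax(i-1)-w(i-1)$. ∎

**Powers of $A$.** We claim that there are numbers $\gamma_i\ge0$ with
$$A^i\Omega\subseteq\gamma_i\Omega,\qquad \sum_{i<T'}\gamma_i\le\Gamma. \tag{11}$$
For (4), take $\gamma_i=\beta^i$.

For (5), recall that $\operatorname{im}A\subseteq S$. So $A$ is annihilated by the real polynomial $s\det(sI-A|_S)$, whose roots $s_0,\dots,s_n$ have modulus at most $\theta$. By Newton's interpolation formula, the remainder of $s^i$ modulo this polynomial is
$$\sum_{j=0}^{\min(i,n)}D_{ij}\prod_{l<j}(s-s_l).$$
Here $D_{ij}$ is the sum of the $\binom ij$ monomials of degree $i-j$ in $s_0,\dots,s_j$. Write this real remainder as $\sum_la_ls^l$. Then
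$$\sum_l|a_l|\beta^l\le\gamma_i:=\sum_{j=0}^{\min(i,n)}\binom ij\theta^{i-j}(\beta+1)^j.$$
Lemma 3(iii) gives $A^i\Omega\subseteq\gamma_i\Omega$. Finally,
$$\sum_{i\ge0}\gamma_i=\sum_{j=0}^n\frac{(\beta+1)^j}{(1-\theta)^{j+1}}\le\Big(\frac{\beta+1}{1-\theta}\Big)^{n+1}.$$
This proves (11).

**Proof of part (b).** Put $R=m\kappa^n$, so that every competitor satisfies $|u'(t)|_1\le R\rho$. By Lemma 3, $x'(0)\in2\Omega$ and $Bu'(t)\in R(\beta+2)\Omega$. Variation of constants and (11) give
$$x'(t)\in R(\beta+2)\Gamma\,\Omega\qquad(t<T').$$

Let $c=u'(t)/\rho$. Then $x'(t)-Gc\in\mu\Omega$ with $\mu=R(\beta+3)\Gamma$. By Lemma 3(i),
$$x'(t)-Gc=\sum_{i=1}^kb_iq_i+\zeta,\qquad |b_i|\le\mu2^{i-1},\qquad |\zeta|\le\mu2^n\eta=\mu\kappa^{n+1}\varepsilon\le K\varepsilon.$$

The polynomial $p=\hat c+\sum_ib_ip_i$ has degree less than $\tau$. By (6), $p[u]=u'(t)$ and $p[x]=x'(t)-\zeta$. Its coefficient vector $a$ therefore satisfies $z'(t)=Z_\tau a+(\zeta,0)$. Moreover,
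$$|a|_1\le R+\mu\sum_{i=1}^k2^{i-1}\lambda^i\le R+\mu\kappa^n\le K.\qquad∎$$

## 4. Consequences for state data

In this section $N=n$.

**Corollary 4 (singular values).** Let $Z'$ be the data matrix of a competitor of length $T'$. For every $i$,
$$\sigma_i(Z)\ge\sigma_i(Z_\tau)\ge\frac{\sigma_i(Z')}{K\sqrt{T'}}-\varepsilon.$$
Moreover, (2) holds. If the right side of (2) is positive, all $n+m$ inputs satisfy $|u(t)|_1\le\bar u$, even when $u_{\max}=\infty$.

*Proof.* Theorem 1 gives $Z'=Z_\tau M+Q$ with $\|M\|\le K\sqrt{T'}$ and $\|Q\|\le K\varepsilon\sqrt{T'}$. Now use $\sigma_i(Z')\le\sigma_i(Z_\tau)\|M\|+\|Q\|$.

For (2), take the responses from rest to the impulses $\bar ue_1,\dots,\bar ue_m$, each of length $n+1$. Their $m(n+1)$ samples are the columns of $\bar u\operatorname{diag}(\mathcal C,I_m)$. The same argument applies, with denominator
$$\sqrt{m(n+1)}\;m\kappa^{2n+2}\beta^{n+1}\le m^{3/2}\kappa^{3n+3}.$$
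The bound holds for $Z_\tau$, so a positive right side forces $\tau=n+m$. ∎

Bound (2) has the form $c\rho-\varepsilon$, where $c>0$ for a controllable plant and $c$ does not depend on $x(0)$. One can therefore repeat the rule with $\rho=1,2,4,\dots$ without resetting the plant. This reaches any prescribed value $\sigma_*$, the goal of [10], with no knowledge of $A$, $B$ or $\varepsilon$. The number of samples is at most
$$(n+m)\Big(1+\big\lceil\log_2\max\{1,(\sigma_*+\varepsilon)/c\}\big\rceil\Big).$$

We turn to controller design. Suppose the matrices of all process and all sensor noise samples satisfy $\|W\|\le\delta_w$ and $\|V\|\le\delta_v$. Run the rule on the measured states, and form $Z$ and $X_+=[x(1)\ \cdots\ x(T)]$ from them. Then
$$\|X_+-[A\ B]Z\|\le\varepsilon:=\delta_w+(1+\alpha)\delta_v,$$
so the measured states satisfy (1) and (H). Every model consistent with the record lies in
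$$\Sigma=\big\{[\hat A\ \hat B]:\ \|X_+-[\hat A\ \hat B]Z\|\le\delta_w+(1+\|\hat A\|)\delta_v\big\}.$$
For $\delta_v=0$, this is a set of the kind whose quadratic stabilization is characterized by the LMI of [12].

For a competitor and a level $\varepsilon'>0$, define
$$\Sigma'=\big\{[\hat A\ \hat B]:\ |x'(t+1)-[\hat A\ \hat B]z'(t)|\le\varepsilon'\ \text{ for all }t<T'\big\}.$$
Consider any design, adaptive or not, that guarantees a certificate for all process noise of size $\varepsilon'$. It must succeed when the noise happens to be zero. So it must certify such a set $\Sigma'$.

**Corollary 5 (noise tolerance).** Suppose one static gain stabilizes every model in $\Sigma'$. If
$$\varepsilon\le\frac{\varepsilon'}{4nK},$$
then $\Sigma\subseteq\Sigma'$. Hence every gain, Lyapunov function and performance bound valid on $\Sigma'$ is certified by our $n+m$ samples.

*Proof.* We first show that every unit vector $\varphi$ satisfies
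$$\max_{t<T'}|\varphi^\top x'(t)|>\varepsilon'/n. \tag{12}$$
Otherwise both models $[A\pm n\varphi\varphi^\top\ \ B]$ lie in $\Sigma'$. Under a common gain, their closed-loop traces differ by $2n$. This is impossible, because the trace of a Schur matrix lies in $(-n,n)$.

Let $[\hat A\ \hat B]\in\Sigma$. Put $\Delta=[\hat A-A\ \ \hat B-B]$ and $d=\|\hat A-A\|$. Then $\|\Delta Z\|\le\varepsilon(2+d)$, and Theorem 1 gives
$$|\Delta z'(t)|\le K\varepsilon(2+d)+dK\varepsilon\le\frac{\varepsilon'(1+d)}{2n}. \tag{13}$$
The vector $(x'(t),0)$ is also a sample of a competitor, obtained by changing $u'(t)$ to zero. So the same bound holds for $|(\hat A-A)x'(t)|$.

Apply (12) to a leading right singular vector of $\hat A-A$. This gives $d\le(1+d)/2$, so $d\le1$. Now (13) gives $|\Delta z'(t)|\le\varepsilon'$ for all $t<T'$, as required. ∎

As an application, consider the pulse experiment of length $T'=mn+1$ in [9], started from rest on a controllable plant with spectral radius at most $\alpha$. It is proved there that for $\varepsilon'<c(n,m,\alpha)\,\bar u\,\sigma_n(\mathcal C)$, one gain and one quadratic Lyapunov function serve all models whose residual matrix has norm at most $\varepsilon'\sqrt{T'}$. That set contains $\Sigma'$.

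Corollary 5 therefore gives quadratic stabilization whenever $\varepsilon\le c'(n,m,\alpha)\,\bar u\,\sigma_n(\mathcal C)$, for some $c'>0$. It needs $n+m$ samples instead of $mn+1$ or $m(n+1)$, and it works from any initial state.

## 5. Input–output data

Now only
$$y(t)=Cx(t)+Du(t)+v(t)$$
is measured, where $x(t)\in\mathbb R^n$. Let $(C,A)$ be observable with lag $\ell$, and let $L>\ell$. Let $\mathcal B_j$ be the space of noise-free input–output trajectories of length $j$. Then
$$\nu:=\dim\mathcal B_{L-1}=n+m(L-1).$$

Let $\omega(t)$ be the measured input–output window at times $t,\dots,t+L-1$. Let $\omega^\circ(t)\in\mathcal B_L$ be the noise-free response from $x(t)$ to the same inputs. We assume
$$|\omega(t)-\omega^\circ(t)|\le\delta.$$
If $|w(t)|\le\bar w$ and $|v(t)|\le\bar v$, this holds with $\delta=\sqrt L\,\big(\bar v+\bar w\sum_{i=0}^{L-2}\|CA^i\|\big)$.

Since $L-1\ge\ell$, a trajectory $\xi\in\mathcal B_{L-1}$ and a next input $\tilde u$ determine a unique extension $E\xi+E_0\tilde u\in\mathcal B_L$. Set $E=0$ on $\mathcal B_{L-1}^\perp$. The number $\|E\|\ge1$ does not depend on the realization.

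In this section, take $\alpha\ge\|E\|$, and define $\kappa$, $\bar u$, $\Gamma$ and $K$ as before with $\nu$ in place of $n$.

**The experiment.** Apply $u(0)=\dots=u(L-2)=0$. Then run the rule with order $\nu$. Its state $\xi(t)$ is the measured window at times $t,\dots,t+L-2$, and its input is $\tilde u(t)=u(t+L-1)$. The total number of samples is
$$(L-1)+\nu+m=n+(m+1)L-1.$$
The depth-$L$ Hankel matrix is $H=[\omega(0)\ \cdots\ \omega(n+mL-1)]$.

**Theorem 6.** There is $\tau\le n+mL$ such that all inputs in the first $\tau$ columns $H_\tau$ of $H$ satisfy $|u(t)|_1\le\bar u$, and the following holds.

Take any noise-free trajectory of length $T'\ge L$ that starts from $x(0)$ or from rest and has $|u'(t)|_\infty\le\bar u$. Each of its length-$L$ windows $\omega'$ satisfies
$$|\omega'-H_\tau a|\le2K(1+\alpha)^2\delta\qquad\text{for some }a\text{ with }|a|_1\le2K.$$
Consequently, its depth-$L$ Hankel matrix $H'$ satisfies, for every $i$,
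$$\sigma_i(H)\ge\frac{\sigma_i(H')}{2K\sqrt{T'}}-(1+\alpha)^2\delta.$$

*Proof.* Let $\xi^\circ(t)$ consist of the first $L-1$ samples of $\omega^\circ(t)$. Then $\omega^\circ(t)=E\xi^\circ(t)+E_0\tilde u(t)$ and $|\xi(t)-\xi^\circ(t)|\le\delta$. Hence
$$|\omega(t)-E\xi(t)-E_0\tilde u(t)|\le\varepsilon:=(1+\alpha)\delta. \tag{14}$$

Let $\Pi$ delete the first sample of a window. Put $\tilde A=\Pi E$, $\tilde B=\Pi E_0$ and $S=\mathcal B_{L-1}$. Applying $\Pi$ in (14) shows that $(\xi,\tilde u)$ obeys (1) for $(\tilde A,\tilde B)$, with noise at most $\varepsilon$.

We have $\|\tilde A\|\le\alpha$ and $\operatorname{im}\tilde A\subseteq S$. Each $\xi(t)$ is the head of $\omega(t)$ or the tail of $\omega(t-1)$, so it lies within $\delta$ of $S$. Thus (H) holds.

Parametrize $S$ by the initial state and the $L-1$ inputs. In these coordinates $\tilde A|_S$ is block triangular, and its diagonal blocks are $A$ and a nilpotent shift. So $\tilde A$ has the same spectral radius as $A$, and (5) is available when $A$ is stable.

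Split the given trajectory into its free response and its response from rest. Both parts are competitors for $(\tilde A,\tilde B)$:

- The free response has zero input and starts at $0$ or at $\xi^\circ(0)$, because our first $L-1$ inputs vanish.
- The response from rest, preceded by $L-1$ zero samples, is a competitor of length $T'$ starting at $0$.

Apply Theorem 1 to each part and add. For the head $\xi'$ and the last input $\tilde u'$ of $\omega'$, we get
$$(\xi',\tilde u')=Z_\tau a+(\zeta,0),\qquad |a|_1\le2K,\quad|\zeta|\le2K\varepsilon.$$
Multiplying by $[E\ E_0]$ and using (14) gives
$$|\omega'-H_\tau a|\le2K\varepsilon+2K\alpha\varepsilon=2K(1+\alpha)^2\delta.$$
The singular value bound follows as in Corollary 4. ∎

If $(A,B)$ is controllable, windows of trajectories from rest span $\mathcal B_L$. For $\delta=0$, Theorem 6 therefore gives $\operatorname{rank}H=n+mL$. This is the conclusion of [1, Theorem 3], with the same number of samples.

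## 6. What cannot be improved

For exact data from a controllable plant, Theorems 1 and 6 force ranks $n+m$ and $n+mL$. So no rule achieves their conclusions with fewer samples.

The factor $\bar u\min\{1,\sigma_n(\mathcal C)\}$ in (2) is also of the right order. Consider any noise-free experiment from rest with $n+m$ inputs bounded by $\bar u$. Its input block has norm $O(\bar u)$. By Cayley–Hamilton, its state block is $\mathcal CM$ with $\|M\|=O(\bar u)$. The implied constants depend only on $n$, $m$ and $\alpha$.

The next result shows that the form of the constant is forced as well. Parts (a) and (b) apply even to designers who know the plant.

**Proposition 7.** Consider exact state data.

(a) For every $n$ there is a controllable single-input plant with $\|A\|\le1$ and spectral radius $1/2$ with the following property. From rest, every experiment with $n+1$ samples and $|u(t)|\le1$ has $\sigma_{n+1}(Z)\le4\sqrt n\,2^{-n}$. A unit impulse observed for $6n+1$ samples has $\sigma_{n+1}(Z')>0.99$.

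(b) Let $m=n$, $A=\alpha I$ with $\alpha\ge2$, $B=I$ and $x(0)=0$. Let all inputs satisfy $|u|_\infty\le1$. Suppose an experiment of length $2n$ represents every sample of every competitor of length $2n$ as $Za$ with $|a|_1\le K$. Then $K\ge\alpha^{n-1}/2$.

(c) Let $n=4$, $m=1$ and $x(0)=e_1$. For every deterministic causal rule with five samples, there is a family of plants with bounded spectral radius and $\sigma_4(\mathcal C)$ bounded away from zero, along which $\sigma_5(Z)\to0$.

*Proof.* (a) Let $J$ be the lower shift matrix, and put $A_0=(I+J)/2$ and $B_0=e_1$. This pair is controllable, so its infinite-horizon controllability Gramian $Y$ is positive definite. Put
$$A=Y^{-1/2}A_0Y^{1/2},\qquad B=Y^{-1/2}B_0,\qquad \varphi=Y^{1/2}e_n.$$
Then $AA^\top+BB^\top=I$, so $\|A\|\le1$. Also
$$\varphi^\top A^tB=2^{-t}\binom t{n-1},\qquad |\varphi|^2=\sum_{t\ge0}(\varphi^\top A^tB)^2.$$
The term $t=2n-2$ gives $|\varphi|\ge1/(2\sqrt n)$. From rest, $\varphi^\top x(t)=0$ for $t<n$, and $|\varphi^\top x(n)|\le2^{1-n}$. This proves the first bound.

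For the impulse, $Z'Z'^\top=\operatorname{diag}\big(I-A^{6n}(A^{6n})^\top,\,1\big)$. The matrix $A-I/2$ is nilpotent and has norm at most $3/2$. Hence
$$\|A^t\|\le2^{-t}\sum_{j<n}\binom tj3^j\le2^{-t}\,12^{n-1}\sum_j\binom tj4^{-j}=12^{n-1}(5/8)^t.$$
Since $(5/8)^6<1/12$, we get $\|A^{6n}\|\le1/12$. This proves the second bound.

(b) Choose $\varphi$ orthogonal to $u(0),\dots,u(n-2)$ with $|\varphi|_1=1$. For $t<2n$,
$$|\varphi^\top x(t)|\le\sum_{j<n}\alpha^j\le2\alpha^{n-1}.$$
The competitor that applies $\operatorname{sign}\varphi$ and then zeros has $\varphi^\top x'(2n-1)=\alpha^{2n-2}$. Hence $\alpha^{2n-2}\le2K\alpha^{n-1}$.

(c) Let $u_0,u_1,u_2$ be the inputs that the rule applies on observing the states $e_1,e_2,e_3$ in turn. Let $0<h\le1$.

Suppose first that $(u_0,u_1)\ne0$. Choose $a_0,a_1$ with $u_2=a_0u_0+a_1u_1$, and put $B=(e_3-a_0e_1-a_1e_2)/h$. Define $A$ on the basis $e_1,e_2,B,e_4$ by
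$$Ae_1=e_2-u_0B,\qquad Ae_2=e_3-u_1B,\qquad AB=e_4,\qquad Ae_4=e_1.$$
Since $e_3=a_0e_1+a_1e_2+hB$, the matrix of $A$ in this basis is bounded uniformly in $h$. So the spectral radius is bounded.

We have $\mathcal C=[B\ \ e_4\ \ e_1\ \ e_2-u_0B]$. Each $e_i$ is a combination of these columns with bounded coefficients, so $\|\mathcal C^{-1}\|$ is bounded.

The states are $x(1)=e_2$, $x(2)=e_3$ and $x(3)=a_0e_2+a_1e_3+he_4$. Since $e_4^\top A=he_3^\top$ and $e_4^\top B=0$, the fourth row of $Z$ is $(0,0,0,h,a_1h)$.

If $u_0=u_1=0$, take $A=[e_2\ \ e_3\ \ he_4\ \ 0]$ and $B=e_1/h$. Then $A$ is nilpotent, $\sigma_4(\mathcal C)=1$, and the fourth row of $Z$ is $(0,0,0,h,0)$.

In both cases, let $h\to0$. ∎

By (a), an exponential loss is the price of minimal length, even for uniformly stable plants. In the setting of (b), Theorem 1 gives $\log K=O(n\log\alpha)$, which matches the lower bound in order. By (c), the norm bound cannot be replaced by a spectral radius bound, as it can for the experiments of [9], which start from rest.

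We have not optimized the base of the exponential. We also leave open whether a spectral radius bound suffices for $n+m$ samples in the special case $x(0)=0$.
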